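\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\mathfrak d}
\newcommand{\tB}{\widetilde B}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Cremona transformations that do not factor\\ through Mori Dream Spaces}
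\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A birational map of smooth projective varieties is a composition of blow-ups and blow-downs, and between Mori Dream Spaces such steps can be read off from Cox coordinates.
We show that these two facts cannot be combined.
For every $n\ge 3$ there is a birational involution of $\PP^n$ such that each of its weak factorisations, and each of its Sarkisov factorisations, passes through a variety whose Cox ring is not finitely generated.
For $n\ge 4$ one can even force an intermediate variety to contract rationally onto any prescribed smooth rational variety of dimension $n-2$.
\end{abstract}

{\footnotesize\noindent\textbf{keywords:} Mori Dream Space, Cox ring, Cremona transformation, weak factorisation, Sarkisov program, Bertini involution.}

\section{Introduction}

We work over $\CC$.
A normal projective variety $Z$ is a \emph{Mori Dream Space} if its class group and its Cox ring
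\[
  \bigoplus_{[D]\in\Cl(Z)}H^0(Z,\cO_Z(D))
\]
are finitely generated.
Generators of this ring serve as global coordinates on $Z$, and Buczy\'nski and K\k{e}dzierski \cite{BK} proved that every rational map of Mori Dream Spaces can be written in these coordinates.

For the elementary maps of birational geometry the description is particularly simple.
By Hu and Keel \cite{HK} they are variations of a torus quotient: a flip or a flop does not change the Cox ring, and a divisorial contraction sets one coordinate equal to $1$.
Much of explicit birational geometry is carried out in this way, see for instance \cite{BCZ,AZ}.

On the other hand, birational maps decompose into elementary ones, by the weak factorisation theorem \cite{AKMW,Wl} or, for Mori fibre spaces, by the Sarkisov program \cite{Co,HM}.
It is natural to ask whether a birational map of smooth Mori Dream Spaces has such a decomposition in which all the varieties are again Mori Dream Spaces.
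For maps $\PP^2\rat\PP^2$ this holds, as by the Noether--Castelnuovo theorem toric surfaces suffice.
We show that it fails for $\PP^n$ in all higher dimensions.

\begin{defin}\label{def_fact}
A \emph{factorisation} of a birational map $f\colon X\rat X'$ is a sequence of birational maps of normal projective varieties
\[
  X=Z_0\rat Z_1\rat\dots\rat Z_r=X'
\]
with composition $f$, in which each step has the form $Z_{i-1}\to R_i\leftarrow Z_i$ for two birational morphisms onto a normal projective variety $R_i$.
The varieties $Z_i$ are the \emph{members} of the factorisation.
It is \emph{terminal}, respectively \emph{canonical}, if all members have terminal, respectively canonical, singularities.
\end{defin}

Birational morphisms, flips, flops and their inverses are steps of this form.
So projective weak factorisations, and Sarkisov factorisations with the intermediate models of each link listed, are terminal factorisations.

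\begin{thm}\label{thm_main}
For every $n\ge3$ there is a birational involution $f$ of $\PP^n$ such that every terminal factorisation of $f$ has a member which is not a Mori Dream Space.
For $n\ge 4$ the same holds for every canonical factorisation.
\end{thm}

It is easy to find Cremona transformations whose graph is not a Mori Dream Space.
The point of the theorem is that no detour, however long, removes the problem.
We prove it by exhibiting varieties that no factorisation can avoid.

\begin{thm}\label{thm_three}
There are a birational involution $f$ of $\PP^3$ and a smooth projective threefold $Y$ with a nef divisor which is not semiample, such that every terminal factorisation of $f$ has a member with a birational contraction onto $Y$.
\end{thm}

\begin{thm}\label{thm_higher}
Let $n\ge 4$ and let $B$ be any smooth projective rational variety of dimension $n-2$.
There is a birational involution $f$ of $\PP^n$ such that every canonical factorisation of $f$ has a member $Z$ admitting maps
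\[
   Z\rat V\longrightarrow R\rat B,
\]
where the outer maps are birational contractions and the middle one is a contraction.
\end{thm}

The maps $f$ are Bertini involutions of families of del Pezzo surfaces of degree $1$.
The idea that such involutions cannot be expressed through simpler maps is due to Lamy and Zimmermann \cite{LZ} and to Blanc and Yasinsky \cite{BY}.
Like \cite{BLZ}, these papers study relations between Sarkisov links and obtain quotients of Cremona groups.
Finite generation enters that theory relative to the base of a link, where it always holds.
Koll\'ar \cite{Ko} and Krylov \cite{Kr} found rationally connected varieties with no log Fano model.
There the obstruction lies in the variety, whereas here the variety is $\PP^n$ and the obstruction lies in the map.

Our proof does not use the Sarkisov program.
An intermediate value argument (Section~\ref{sec_balanced}) finds a special divisor on some member of any factorisation.
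We then study this divisor by the Noether--Fano method, in the form developed by Pukhlikov for fibrations \cite{Pu98,Pu15}.
The usual criterion requires all fibres to have log canonical threshold at least $1$.
In our families this fails along a divisor of the base, and in high dimension the fibres degenerate completely.
Section~\ref{sec_vertical} contains two estimates that replace this hypothesis, and Section~\ref{sec_proofs} completes the proofs.
We do not know whether Theorem~\ref{thm_main} remains true if members with arbitrary normal singularities are allowed.

\section{Preliminaries}

We follow \cite{KM} for singularities of pairs, and use the following conventions.
\begin{itemize}
\item A \emph{contraction} is a surjective projective morphism of normal varieties with connected fibres.
A \emph{birational contraction} is a birational map whose inverse contracts no divisor.
\item A \emph{model} of a function field is a normal projective variety with this function field.
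We identify a prime divisor on a model with its valuation.
\item For a non-zero rational $m$-canonical form $\Omega$ and a divisorial valuation $v$ we put
\[
   A_v(\Omega)=1+\tfrac1m\ord_v\Omega .
\]
If $\dv\Omega=-m\Gamma$ on a normal variety $V$ on which $v$ has a centre, then $A_v(\Omega)$ is the log discrepancy of $v$ with respect to $(V,\Gamma)$.
\item A valuation $v$ \emph{lies over} a valuation $w$ of a subfield if it restricts to a positive multiple of $w$.
\end{itemize}
We use without further comment the existence and finiteness of good minimal models for klt pairs with big boundary \cite{BCHM}, inversion of adjunction for log canonicity \cite{Ka}, and the negativity lemma \cite[Lem.~3.39]{KM}.

\subsection{Images of Mori Dream Spaces}

The following is a variant of a theorem of Okawa \cite{Ok}.

\begin{lemma}\label{lem_image}
Let $Z\rat V\to R\rat B$ be maps of normal projective varieties as in Theorem~\ref{thm_higher}, with $B$ smooth and rational.
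If $Z$ is a Mori Dream Space, then so is $B$.
\end{lemma}

\begin{proof}
For an open subset $U\subset Z$ and a finitely generated group $\Lambda$ of Weil divisors on $U$, the algebra $\bigoplus_{D\in\Lambda}H^0(U,\cO(D))$ is finitely generated.
Indeed, add the divisorial components of $Z\setminus U$ to $\Lambda$.
The corresponding algebra on $Z$ is finitely generated, and ours is a Veronese subalgebra of its localisation at the equations of these components; see \cite[Ch.~1]{ADHL}.

Choose an open subset $B^0\subset B$, with complement of codimension at least $2$, which is also an open subset of $R$.
Let $V^0\subset V$ be its preimage.
A line bundle on $B$ has the same sections as its pullback to $V^0$, and $V^0$ is isomorphic in codimension $1$ to an open subset of $Z$.
So the Cox ring of $B$ is an algebra of the above form.
\end{proof}

\subsection{Fibrations}

The next three results are needed only for $n\ge4$.

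\begin{thm}[{Ambro \cite[Thm~0.2]{Am}}]\label{thm_ambro}
Let $(V,\Gamma)$ be a projective klt pair and $g\colon V\to R$ a contraction with $K_V+\Gamma\sim_\QQ 0$ over $R$.
Then $K_V+\Gamma\sim_\QQ g^*(K_R+\Gamma_R)$ for a klt pair $(R,\Gamma_R)$.
\end{thm}

In particular $R$ has a small $\QQ$-factorialisation.

\begin{thm}[Birkar]\label{thm_birkar}
For every $n$ there are an integer $m\ge1$ and a number $\delta>0$ with the following property.
Let $(V,\Gamma)$ be a projective $\QQ$-factorial $\frac12$-lc pair of dimension $n$, and let $V\to R$ be a contraction over which $\Gamma$ is big and $K_V+\Gamma\sim_\QQ0$. Then:
\begin{enumerate}
\item[(i)] every point of $R$ has a neighbourhood over which there is a divisor $\Gamma^+\ge0$ with $(V,\Gamma^+)$ log canonical and $m(K_V+\Gamma^+)\sim0$;
\item[(ii)] a small $\QQ$-factorialisation of $R$ is $\delta$-lc.
\end{enumerate}
\end{thm}

Part (i) is \cite[Thms~1.7, 1.8]{Bi19}, applied to the output of a $(-K_V)$-MMP over $R$; complements pull back along such a program.
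Part (ii) follows from \cite[Thm~1.1]{Bi23}, which says that the generalised pair induced on $R$ is $\delta$-lc.

\begin{thm}[{Abramovich--Karu \cite[Thm~2.1]{AK}}]\label{thm_AK}
Let $\cX_0\to P$ be a projective morphism of quasi-projective varieties with geometrically integral generic fibre, and let $\mathcal Z\subsetneq\cX_0$ be closed.
There are projective birational morphisms $\cX\to\cX_0$ and $Q\to P$ from smooth varieties, and simple normal crossing divisors $\partial\cX$ and $\partial Q$, such that the induced map $(\cX,\partial\cX)\to(Q,\partial Q)$ is a toroidal morphism and $\partial\cX$ contains the preimage of $\mathcal Z$.
\end{thm}

The reference treats projective $P$; the general case follows by compactifying.

\section{Pencils of cubics}\label{sec_pencils}

Let $a,b$ be binary forms of degrees $4$ and $6$ in $u_1,u_2$.
The equation
\begin{equation}\label{eq_W}
   y^2=x^3+ax+b
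\end{equation}
defines an integral Gorenstein surface in $\PP(1,1,2,3)$ with $-K=\cO(1)$ and $K^2=1$.
The members of $|-K|$ are Weierstrass cubics, and the singular ones correspond to the roots of $\Delta=4a^3+27b^2$.
In the chart $(u_1,u_2)=(u,1)$ a basis of $H^0(-mK)$ is
\begin{equation}\label{eq_basis}
   u^ix^jy^\epsilon,\qquad \epsilon\in\{0,1\},\quad i+2j+3\epsilon\le m .
\end{equation}
Let $\dd=\dd(a,b)$ be the discriminant of the binary form $\Delta$.
If $\dd\neq0$, the surface is smooth and $|-K|$ has no cuspidal member.

Let $\cC$ be the vector space of cubic forms vanishing at the point $O=[1:0:0]$,
\[
   G=x_0^2\,g_1(x_1,x_2)+x_0\,g_2(x_1,x_2)+g_3(x_1,x_2),\qquad \deg g_i=i .
\]
Let $a(G)$ and $b(G)$ be the invariants of degrees $4$ and $6$, normalised so that \eqref{eq_W} is the Jacobian of any family of smooth cubics \cite{ARVT}.
Then $\Delta(G)$ is the discriminant of $G$ up to a constant.
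A pair $(G_1,G_2)\in\cC^2$ gives binary forms $a(u_1G_1+u_2G_2)$ and $b(u_1G_1+u_2G_2)$, hence a surface \eqref{eq_W}.
A general pencil has $12$ nodal members, so $\dd$ becomes a non-zero polynomial on $\cC^2$.
Fix $c_0>0$ such that $(\cC^2,\frac1{c_0}\dv\dd)$ is log canonical.

\begin{lemma}\label{lem_strata}
\begin{enumerate}
\item[(i)] The pairs $(G,G')\in\cC^2$ with $\ord_{t=0}\Delta(G+tG')\ge3$ form a set of codimension at least $3$.
\item[(ii)] Outside a subset of $\cC$ of codimension at least $3$, the differentials $da$ and $db$ are independent at every common zero of $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Irreducible nodal cubics which are smooth at $O$ have codimension $1$ in $\cC$.
In codimension $2$ we find irreducible cubics with a node at $O$, cuspidal cubics smooth at $O$, and transversal unions of a line and a smooth conic which are smooth at $O$.
All other singular cubics have codimension at least $3$.

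For reduced $G$, the order in (i) is the length, over $t=0$, of the scheme of singular points of the curves $G+tG'$.
Suppose $G=\xi\zeta$ in local coordinates at a node $p$.
The local length is $1$ if $G'(p)\ne0$, and it is $2$ if $G'=\alpha\xi+\beta\zeta+\cdots$ with $\alpha\beta\neq0$.
At a cusp $p$ with $G'(p)\neq0$ it is $2$.
So order at least $3$ imposes two conditions on $G'$ over the stratum of codimension $1$, and at least one over the strata of codimension $2$.
This proves (i).

In (ii) we may assume that $G$ is cuspidal and smooth at $O$, since $a$ and $b$ do not both vanish on a cubic with at most nodes.
The Weierstrass family shows that $(a,b)$ is a submersion at $G$ on the space of all cubics.
The tangent space to the $SL_3$-orbit of $G$ is killed by $da$ and $db$.
It is not contained in the hyperplane $\cC$, because $G$ is smooth at $O$.
So $(a,b)$ remains a submersion on $\cC$.
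\end{proof}

We use two families of pencils $(G_1,G_2)$, each on a $\PP^2$-bundle $X\to B$.
The letter $O$ also denotes the section $x_1=x_2=0$.
\begin{itemize}
\item[(I)] $B=\PP^1$, and $X$ is the toric threefold with Cox coordinates $t_0,t_1,x_0,x_1,x_2$ of degrees $F,F,H-2F,H,H$.
The forms $G_1$ and $G_2$ have degrees $3H+2F$ and $3H+4F$.
Thus the coefficients of $g_1,g_2,g_3$ have degrees $6,4,2$ in $t_0,t_1$ for $G_1$, and $8,6,4$ for $G_2$.
\item[(II)] $B$ is smooth, projective and rational of dimension $d\ge 2$, and $X=\PP^2\times B$.
All coefficients of $G_1$ and $G_2$ are sections of a very ample line bundle $\cL$ on $B$.
\end{itemize}
In both cases we choose the coefficients very general.
Locally on $B$, equation \eqref{eq_W} defines a flat family $\cY\to B$.
Let $\KK=\CC(B)$, let $S$ be the generic fibre of $\cY$, and let $\LL=\KK(S)$.

\begin{prop}\label{prop_family}
\begin{enumerate}
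\item[(i)] $S$ is a smooth del Pezzo surface of degree $1$.
It is the blow-up of $\PP^2_\KK$ at one closed point of degree $8$, the base locus of the pencil away from $O$.
\item[(ii)] Over a general point of any prime divisor of $B$, the form $\Delta$ has no root of multiplicity $3$ or more, and $da,db$ are independent at the common zeroes of $a,b$ in $B\times\PP^1$.
\item[(iii)] The pair $(B,\frac1{c_0}\dv\dd)$ is log canonical.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda$ be the vector space of all choices of coefficients.
Locally on $B$ the evaluation maps $B\times\Lambda\to\cC^2$ and $B\times(\mathbb A^2\setminus0)\times\Lambda\to\cC$ are smooth.
Codimension, smoothness and log canonicity are preserved by smooth pullback and by restriction to a general fibre over $\Lambda$.
This gives (iii), and together with Lemma~\ref{lem_strata} it gives (ii), since a subset of codimension $3$ in $B\times\PP^1$ does not dominate a divisor of $B$.

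As $\dd\ne0$ in $\KK$, the surface $S$ is smooth.
Blow up $S$ at the base point of $|-K_S|$, and blow up $\PP^2_\KK$ at the nine base points of the pencil.
We get two relatively minimal elliptic surfaces with the same generic fibre, with $O$ as the zero section, so they are isomorphic.
Finally, $\{G_1=G_2=0\}\setminus O$ is irreducible by Bertini's theorem, so the other eight base points are conjugate.
\end{proof}

In particular $\LL=\CC(X)$ is a rational function field and $\Pic(S)$ has rank $2$.
We identify $\LL$ with $\CC(\PP^n)$, where $n=\dim B+2$, in any way.
The \emph{Bertini involution} $\iota\colon y\mapsto-y$ of $S$ then defines a birational involution $f$ of $\PP^n$.
This is the map in all our theorems.

\section{Balanced divisors}\label{sec_balanced}

Let $Z$ be a model of $\LL$ and $A$ a $\QQ$-Cartier divisor on it.
Choose a smooth model $W$ with morphisms to $Z$ and $B$, whose generic fibre $W_\KK$ over $B$ maps to $S$.
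Pull $A$ back to $W$, restrict it to $W_\KK$ and push it forward to $S$.
The result is the \emph{trace} $\tr A\in\Pic(S)_\QQ$.
It is linear in $A$, independent of $W$, and unchanged by pullback along birational morphisms.

\begin{defin}
A $\QQ$-Cartier divisor $A$ on a model of $\LL$ is \emph{balanced} if it is big and semiample, and $\tr A=-K_S$.
\end{defin}

\begin{prop}\label{prop_ivt}
Every factorisation of $f$ has a member that carries a balanced divisor.
\end{prop}

\begin{proof}
Let $\lambda\colon\Pic(S)_\QQ\to\QQ$ be a linear form with kernel $\QQ K_S$.
The Bertini involution fixes $K_S$ and acts by $-1$ on $K_S^\perp$, so $\lambda\circ\iota^*=-\lambda$.
Regard all members as models of $\LL$ through their maps from $Z_0$.
Let $A_0$ and $A_{r+1}$ be the hyperplane classes of $Z_0=\PP^n$ and $Z_r=\PP^n$.
For $1\le i\le r$ let $A_i$ be an ample divisor on $R_i$.

We have $\tr A_{r+1}=\iota^*\tr A_0$, so $\lambda(\tr A_{r+1})=-\lambda(\tr A_0)$.
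Hence $\lambda(\tr A_i)\cdot\lambda(\tr A_{i+1})\le0$ for some $i$.
Both $A_i$ and $A_{i+1}$ pull back to big semiample divisors on $Z_i$, and some rational convex combination $A$ of the two has $\lambda(\tr A)=0$.
Since $A$ is big, its trace is a positive multiple of $-K_S$.
It remains to rescale $A$.
\end{proof}

The next lemma is the classical Noether--Fano inequality on the generic fibre.

\begin{lemma}\label{lem_horizontal}
Let $M$ be the pullback of a balanced divisor to $W$.
Then $(K_W+M)|_{W_\KK}$ is $\QQ$-linearly equivalent to an effective divisor exceptional over $S$.
\end{lemma}

\begin{proof}
Over $\overline\KK$ the morphism $W_\KK\to S$ is a sequence of blow-ups of points.
Let $e_i$ be the total transforms of the exceptional curves.
Then $M|_{W_\KK}\sim_\QQ-K_S-\sum m_ie_i$, and since $M$ is nef, $\sum m_i^2\le K_S^2=1$.
So the class in question is represented by $\sum(1-m_i)e_i\ge0$.
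\end{proof}

\section{Vertical discrepancies}\label{sec_vertical}

We now bound the singularities of pluri-anticanonical divisors along valuations that do not dominate $B$.
The starting point is known, see \cite{Pa,Ch}, and we include the short proof.

\begin{lemma}\label{lem_surface}
Let $S_0$ be a surface \eqref{eq_W} such that $\Delta$ has no root of multiplicity $3$ or more, and let $D\sim_\QQ-K_{S_0}$ be effective.
Then $S_0$ is normal, and $(S_0,D)$ is log canonical away from the cusps of members of $|-K_{S_0}|$.
\end{lemma}

\begin{proof}
At a common root of $a$ and $b$ the form $b$ vanishes to order $1$, so $S_0$ is smooth at the cusps.
Its only singularities are $A_1$ points at nodes of anticanonical curves.
Let $p$ be a point which is not a cusp, and let $C\in|-K_{S_0}|$ pass through $p$.
The curve $C$ is integral and $(S_0,C)$ is log canonical at $p$.
Since $K_{S_0}^2=1$, the coefficient of $C$ in $D$ is at most $1$.
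So by convexity we may assume that $D$ does not contain $C$.

If $p$ is a smooth point, then $\mult_pD\le D\cdot C=1$, which suffices.
Otherwise let $E$ be the $(-2)$-curve over $p$, and write the pullbacks of $D$ and $C$ as $\widetilde D+eE$ and $\widetilde C+E$.
Then $0\le\widetilde D\cdot\widetilde C=1-2e$, so $e\le\frac12$ and $\widetilde D\cdot E=2e\le1$.
By inversion of adjunction $\widetilde D+E$ is log canonical along $E$, and hence so is $\widetilde D+eE$.
\end{proof}

\subsection{Divisors of the base}

At a cusp the conclusion of Lemma~\ref{lem_surface} fails.
Nevertheless, in the total space we have the following.

\begin{prop}\label{prop_divisor}
Let $w$ be a prime divisor of $B$.
Let $s$ be a section of $-mK_{\cY/B}$ over a neighbourhood of the generic point of $w$, which does not vanish identically over $w$.
Then every divisorial valuation $v$ over $w$ has log discrepancy at least $1$ with respect to $(\cY,\frac1m\dv s)$.
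\end{prop}

\begin{proof}
Cutting $B$ by general hyperplanes, we may assume that $B$ is a curve and $w$ is a point with local parameter $t$, at which Proposition~\ref{prop_family}(ii) holds.
Let $S_0$ be the fibre $t=0$ and put $D=\dv s$.
By Lemma~\ref{lem_surface} and inversion of adjunction, $(\cY,S_0+\frac1mD)$ is log canonical along $S_0$ away from the cusps.
Since $v(t)\ge1$, we are done unless the centre of $v$ is a cusp $p$.

\emph{The tangent cone of $D$.}
Choose coordinates so that $p$ is the point $t=u=x=y=0$.
A substitution $u\mapsto u+\gamma t+\gamma't^2$ preserves the degree bounds in \eqref{eq_basis}.
After such a substitution
\[
  b\equiv\beta u \pmod{u^2,tu,t^3},\qquad a\equiv\alpha t\pmod{u,t^2},
\]
with $\beta\neq0$, and $\alpha\neq0$ because $da$ and $db$ are independent.
So $t,x,y$ are local coordinates on $\cY$ at $p$, and $u$ has initial form
\[
   \bar u=(y^2-\alpha tx)/\beta .
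\]
The polynomials $t^k\bar u^ix^jy^\epsilon$ with $\epsilon\le1$ are linearly independent.
Hence the initial form $\bar s$ of $s$ is a linear combination of those with $i+2j+3\epsilon\le m$.
Set $t=1$ and use $\bar u,y$ as coordinates on the resulting affine plane, so that $x=(y^2-\beta\bar u)/\alpha$.
Then $\bar s$ has degree at most $m$ in $\bar u$, and at most $m$ in $y$.
Therefore
\begin{equation}\label{eq_factor}
\text{no irreducible factor of $\bar s$ other than $t$ has multiplicity greater than $m$.}
\end{equation}
On $S_0$ the monomials \eqref{eq_basis} have, up to scalars, the distinct initial forms $x^jy^{2i+\epsilon}$, of degree at most $2m$.
So
\begin{equation}\label{eq_mult}
   \mu:=\mult_pD\le\mult_p(D|_{S_0})\le2m .
\end{equation}

\emph{A general surface through $p$.}
This reduction is the one used in \cite{Pu05}.
Suppose that $v$ has log discrepancy less than $1$, and let $\Sigma$ be a general very ample surface through $p$.
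Then $(\cY,\Sigma+\frac1mD)$ is not log canonical at $p$, so neither is $(\Sigma,\frac1mD|_\Sigma)$.
Blow up $p$, with exceptional plane $E$, and denote strict transforms by tildes.
The curve $\ell=\widetilde\Sigma\cap E$ is a general line in $E$.
At some point $q\in\ell$ the pair
\[
   \Bigl(\widetilde\Sigma,\ \tfrac1m\widetilde D|_{\widetilde\Sigma}+\bigl(\tfrac\mu m-1\bigr)\ell\Bigr)
\]
is not log canonical.
Here $m<\mu\le2m$, so the coefficient of $\ell$ lies in $(0,1]$.

Inversion of adjunction on $\ell$ gives $(\widetilde D\cdot\ell)_q>m$.
Thus $q$ is a general point of a component $L$ of the plane curve $\{\bar s=0\}$ which has multiplicity greater than $m$.
By \eqref{eq_factor}, $L$ is the line $\{t=0\}=E\cap\widetilde S_0$.
Moreover the boundary of our pair has multiplicity greater than $1$ at $q$, which means that $\mult_L\widetilde D+\mu>2m$.
But $\mult_p(D|_{S_0})\ge\mu+\mult_L\widetilde D$, contradicting \eqref{eq_mult}.
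\end{proof}

\subsection{Arbitrary valuations of the base}

Over subsets of higher codimension the fibres of $\cY$ can be very degenerate.
There a weaker estimate is enough, provided it is uniform.
If $s$ is a non-zero rational section of $-mK_{\cY/B}$ and $\eta$ is a rational top form on $B$, we regard $s^{-1}\eta^m$ as an $m$-canonical form on $\cY$.

\begin{prop}\label{prop_uniform}
For every $m$ there is a number $e=e(m)$ with the following property.
Let $w$ be a prime divisor on a smooth variety $B_1$ with a nowhere vanishing top form $\eta$.
Consider a family \eqref{eq_W} with regular coefficients on $B_1$ and $\dd\not\equiv0$.
Let $s$ be a combination of the monomials \eqref{eq_basis} whose coefficients are regular and have no common zero.
Then for every divisorial valuation $v$ of the total space over $w$,
\[
    A_v(s^{-1}\eta^m)\ge1-e\,v(\dd).
\]
\end{prop}

\begin{proof}
Let $\mathcal P$ be the variety of all triples $(a,b,s)$ with complex coefficients and $s\ne0$.
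The data define a morphism $B_1\to\mathcal P$.
Let $P\subset\mathcal P$ be an irreducible closed subset on which $\dd\not\equiv0$.
By Noetherian induction it suffices to find a dense open subset $P^0\subset P$, and a number $e$ that works whenever the generic point of $B_1$ maps to $P^0$.

Apply Theorem~\ref{thm_AK} to the universal surface $\cX_0\to P$ and the subset $\{s\cdot\dd=0\}$.
The form $s^{-1}$ is a rational section of the $m$-th power of the line bundle
\[
  \omega=\textstyle\bigwedge^2\Omega^1_{\cX/Q}(\log)=\cO\bigl(K_\cX+\partial\cX-(K_Q+\partial Q)|_\cX\bigr),
\]
and it is regular outside $\partial\cX$.
Its order along a component $E$ of $\partial\cX$ is $mA_E(s^{-1}\eta_Q^m)$, where $\eta_Q$ is a local generator of $K_Q+\partial Q$.

We claim that this order is non-negative unless $\dd$ vanishes on $E$.
If $E$ dominates $Q$, this is Lemma~\ref{lem_surface} for a general fibre.
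Otherwise $E$ lies over a prime divisor $w'$ on a smooth modification of $Q$.
Near a general point of $w'$ the pulled back family is smooth, and $\frac1m\dv s$ is log canonical on the fibres by Lemma~\ref{lem_surface}.
As $\eta_Q$ has at most a simple pole along $w'$, the claim follows by inversion of adjunction.
Hence $\dd^{me}s^{-1}$ is a regular section of $\omega^m$ for some integer $e\ge 0$.

Choose $P^0$ so that $Q\to P$ is an isomorphism over it, and so that the generic point of each fibre of $\cX_0$ over $P^0$ has a neighbourhood identified with an open subset of $\cX\setminus\partial\cX$.
Suppose the generic point of $B_1$ maps to $P^0$.
Then the generic point of the total space maps to $\cX\setminus\partial\cX$, and by properness this map extends to the valuation ring of $v$.
At the image of the closed point, $\omega$ is generated by $d\log f_1\wedge d\log f_2$ for some local functions $f_1,f_2$ invertible outside $\partial\cX$.
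After pulling back we obtain
\[
    \dd^{me}s^{-1}=g\cdot(d\log f_1\wedge d\log f_2)^m,\qquad v(g)\ge0 .
\]
If $\tau$ is a uniformiser at $w$, then $\eta$ is a unit times $\tau$ times a wedge of logarithmic differentials.
A top wedge of logarithmic differentials has at most a simple pole along $v$.
So $A_v(s^{-1}\eta^m)\ge v(\tau)-e\,v(\dd)\ge1-e\,v(\dd)$.
\end{proof}

\section{Non-existence of factorisations}\label{sec_proofs}

By Proposition~\ref{prop_ivt}, it remains to describe the models that carry a balanced divisor.
For threefolds we show that they dominate, in codimension $1$, the total space of the family.
In higher dimension we show that they dominate its base.

\subsection{Case of threefolds}

Take family (I), and let $D=\{G_1=0\}\subset X$.
This surface is smooth: away from $O$ by Bertini's theorem, and along $O$ because the two coefficients of $g_1$ have no common zero.
On $D$ we have $\dv G_2=O+T$.
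As $G_2$ varies, $T$ moves in a base point free system, so it is smooth.
It is irreducible, as noted in the proof of Proposition~\ref{prop_family}.
Let $Y\to X$ be the blow-up of $T$.
It is a smooth threefold with generic fibre $S$ over $\PP^1$.

We identify $D$ with its strict transform $D'\subset Y$.
From $-K_X=3H$ and $T\sim(3H+4F)|_D-O$ we get
\begin{equation}\label{eq_classes}
   D'\sim-K_Y+2F,\qquad D'|_{D'}\sim O-2F,\qquad K_{D}\sim2F,\qquad O^2=-4 .
\end{equation}

The following construction goes back to Zariski's example \cite{Za}.

\begin{lemma}\label{lem_not_MDS}
The divisor $L=3H+D'$ on $Y$ is nef and not semiample.
In particular, $Y$ is not a Mori Dream Space.
\end{lemma}

\begin{proof}
Let $C=D\cap\{x_0=0\}$, so that $C\sim H-2F$ on $D$ and $C\cap O=\emptyset$.
This is the curve $\{g_3=0\}$, a very general curve of bidegree $(3,2)$ in $\PP^1\times\PP^1$.
It has genus $2$, with $H|_C=K_C$ and $\deg F|_C=3$.
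By \eqref{eq_classes},
\[
   L|_{D'}\sim3H-2F+O\sim3C+4F+O .
\]
This effective divisor has degree $0$ on $C$ and on $O$, so it is nef.
Since $H$ is base point free, $L$ is also non-negative on curves not contained in $D'$.
Thus $L$ is nef.

The restriction $L|_C=3K_C-2F|_C$ has degree $0$.
Any curve of genus $2$ is embedded in $\PP^1\times\PP^1$, with bidegree $(3,2)$, by its canonical bundle and any base point free line bundle of degree $3$.
Such bundles form an open subset of $\Pic^3$.
Hence $L|_C$ is not torsion for very general $C$, and no multiple of $L$ is base point free.
On a smooth Mori Dream Space every nef divisor is semiample \cite{HK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_three}]
We first note that $Y$ and $\cY$ have the same prime divisors, locally over $\PP^1$.
Their generic fibres agree, and all their closed fibres are irreducible.
Over each point of $\PP^1$ the general member of the pencil is smooth, by Proposition~\ref{prop_family}(ii).
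Over the locus $\Delta\neq0$ the family of pointed cubics is isomorphic to its Jacobian, and this identifies the closed fibres of $Y$ and $\cY$ as valuations.

Let $Z$ be a terminal model of $\LL$ with a balanced divisor $A$.
Let $\mu\colon W\to Z$ and $\nu\colon W\to Y$ be a common resolution.
For sufficiently divisible $m$, let $mM$ be a general member of $|m\mu^*A|$, and put $M_Y=\nu_*M$.
Then $M_Y$ contains neither $D'$ nor a fibre, and $K_Y+M_Y\sim_\QQ cF$ for some $c\in\QQ$.
By \eqref{eq_classes} the effective divisor $M_Y|_{D'}$ has class $O+(c-4)F$.
Intersecting with the nef class $O+4F$ gives $c\ge4$.

Write
\[
   K_W+M=\nu^*(K_Y+M_Y)+E_Y\sim_\QQ\mu^*(K_Z+A)+E_Z ,
\]
where $E_Y$ is $\nu$-exceptional and $E_Z=K_W-\mu^*K_Z$.
The horizontal components of $E_Y$ have non-negative coefficients by Lemma~\ref{lem_horizontal}, and the vertical ones by Proposition~\ref{prop_divisor}.
As $cF$ is semiample, the fixed part of $|k(K_W+M)|$ is exactly $kE_Y$ for divisible $k$.
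This fixed part also contains $kE_Z$, since $E_Z$ is effective and $\mu$-exceptional.
Because $Z$ is terminal, every $\mu$-exceptional divisor appears in $E_Z$, and is therefore $\nu$-exceptional.
In other words, $Z\rat Y$ is a birational contraction.
Proposition~\ref{prop_ivt} and Lemma~\ref{lem_not_MDS} complete the proof.
\end{proof}

\subsection{Higher dimensions}

Let $B$ be as in Theorem~\ref{thm_higher}, put $d=n-2$, and let $H$ now denote a very ample divisor on $B$.
Take $m$ and $\delta$ from Theorem~\ref{thm_birkar}, and $e=e(m)$ from Proposition~\ref{prop_uniform}.
Fix integers
\[
    \kappa\ge\max(2,\,2ec_0),\qquad c\ge\kappa d/\delta .
\]
None of these numbers depends on $\cL$.
We take family (II), with $\cL$ so ample that
\begin{equation}\label{eq_L}
    \cL+\kappa K_B-cH\quad\text{is nef.}
\end{equation}
Here $\cY\to B$ is defined globally, with $x$ and $y$ twisted by $\cL^2$ and $\cL^3$, and $-K_{\cY/B}=\cO(1)\otimes\cL^{-1}$.
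So the direct image of $\cO(-mK_{\cY/B})$ is
\begin{equation}\label{eq_bundle}
    \mathcal E=\bigoplus\cL^{-(m+2j+3\epsilon)},
\end{equation}
with one summand for each monomial \eqref{eq_basis}.

The next lemma transfers the estimates of Section~\ref{sec_vertical} to the base.
Fix a rational top form $\eta$ on $B$, and use it to define the canonical divisor on every model of $\KK$.

\begin{lemma}\label{lem_theta}
Let $\Omega$ be a rational $m$-canonical form on $\cY$ which has no zero along any curve of $S$.
On every sufficiently high smooth model $p\colon\tB\to B$ there is a $\QQ$-divisor
\[
     \Theta=(\kappa-1)K_{\tB}-P,\qquad\text{with } P-c\,p^*H \text{ nef},
\]
whose coefficient $\Theta_w$ at each prime divisor $w$ of $\tB$ has these properties:
\begin{enumerate}
\item[(i)] if $A_v(\Omega)\le1$ for some divisorial $v$ over $w$, then $\Theta_w\ge0$;
\item[(ii)] if $w$ is a divisor on $B$ and $A_v(\Omega)\ge0$ for all divisorial $v$ over $w$, then $\Theta_w\le1$.
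\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Omega=s^{-1}\eta^m$ with $s\in H^0(S,-mK_S)$, so $s$ is a rational section of $\mathcal E$.
Choose $\tB$ so that $s$ spans a line subbundle of $p^*\mathcal E$, and let $-mN$ be the divisor of $s$ as a section of this subbundle.
Then $\cO(mN)$ is a quotient of $p^*\mathcal E^\vee$, so $N-p^*\cL$ is nef by \eqref{eq_bundle}.
Put
\[
  \theta=-K_{\tB}-N,\qquad \Theta=\theta+\kappa(K_{\tB}-p^*K_B),\qquad P=N+\kappa\,p^*K_B .
\]
Then $\Theta=(\kappa-1)K_{\tB}-P$, and $P-c\,p^*H$ is nef by \eqref{eq_L}.

Let $\tau$ be a uniformiser at $w$.
Rescale $s$ and $\eta$ by powers of $\tau$ to obtain $s_0$ and $\eta_0$ with neither a zero nor a pole along $w$.
Then $\Omega=\tau^{-m\theta_w}s_0^{-1}\eta_0^m$, so for $v$ over $w$,
\begin{equation}\label{eq_shift}
    A_v(\Omega)=A_v(s_0^{-1}\eta_0^m)-v(\tau)\,\theta_w .
\end{equation}

Suppose $w$ is a divisor on $B$, so that $\Theta_w=\theta_w$.
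Then $A_v(s_0^{-1}\eta_0^m)\ge1$ by Proposition~\ref{prop_divisor}, which gives (i).
For the divisor $v$ of $\cY$ over $w$ we have $A_v(s_0^{-1}\eta_0^m)=v(\tau)=1$, which gives (ii).

Suppose $w$ is exceptional over $B$, with discrepancy $k_w\ge1$, and $A_v(\Omega)\le1$.
By \eqref{eq_shift} and Propositions~\ref{prop_uniform} and~\ref{prop_family}(iii),
\[
   \theta_w\ge-e\,w(\dd)\ge-ec_0(k_w+1)\ge-\kappa k_w .
\]
Hence $\Theta_w\ge0$.
\end{proof}

\begin{prop}\label{prop_base}
Let $W$ be a smooth model of $\LL$ with a morphism to $\cY$, and let $M$ be a balanced divisor on $W$.
Then $K_W+M$ is pseudoeffective, its ample model $R$ has function field $\KK$, and $R\rat B$ is a birational contraction.
\end{prop}

\begin{proof}
\emph{A minimal model.}
Let $\pi\colon W\to B$ be the projection and put $D_t=K_W+M+t\pi^*H$.
By Lemma~\ref{lem_horizontal}, the sheaf $\pi_*\cO(kD_t)$ has rank $1$ for rational $t$ and divisible $k$.
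So $D_t$ is $\QQ$-effective for large $t$, and all ratios of sections of $kD_t$ lie in $\KK$.
Let $t_0\ge0$ be the least non-negative number for which $D_{t_0}$ is pseudoeffective.
Represent $M$ and $\pi^*H$ by general divisors with small coefficients, so that $(W,M+t\pi^*H)$ is $\frac12$-lc for $0\le t\le t_0+1$.

By \cite{BCHM} the number $t_0$ is rational, and a single $\QQ$-factorial variety $V$ is a good minimal model of $D_t$ for all $t$ slightly larger than $t_0$.
We obtain contractions
\[
    V\longrightarrow B'\longrightarrow R,
\]
where $B'$ is the ample model of these $D_t$, and $R$ is the ample model of $D_{t_0}$.
Since $D_t=D_{t_0}+(t-t_0)\pi^*H$, the function field of $B'$ is $\KK$.
Let $\Gamma$ be the image of $M+t_0\pi^*H$ on $V$.
Then $(V,\Gamma)\to R$ satisfies the hypotheses of Theorem~\ref{thm_birkar}.
The map $W\rat V$ contracts only components of the stable base locus of $D_t$.
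By Lemma~\ref{lem_horizontal}, every curve of $S$ is therefore a divisor on $V$.

Given any point of $R$, Theorem~\ref{thm_birkar}(i) provides a neighbourhood $R^0$, and an $m$-canonical form $\Omega$ with $\dv\Omega=-m\Gamma^+$ over $R^0$.
This form has no zero along the curves of $S$, so Lemma~\ref{lem_theta} applies.
Moreover, $A_v(\Omega)\le1$ for every divisor $v$ of $V$ over $R^0$, and $A_v(\Omega)\ge0$ for every divisorial valuation centred over $R^0$.

\emph{The morphism $B'\to R$ is birational.}
Choose any $R^0$, and choose $\tB$ with a morphism $q\colon\tB\to B'$.
Each prime divisor of $B'$ is dominated by a divisor of $V$, so $q_*\Theta\ge0$ over $R^0$ by Lemma~\ref{lem_theta}(i).
By Theorem~\ref{thm_ambro} there is a divisor $\Gamma'\ge0$ with $K_{B'}+\Gamma'\sim_\QQ0$ over $R$.
Consequently
\[
    q_*\Theta+(\kappa-1)\Gamma'+q_*P\sim_\QQ0\quad\text{over }R^0 .
\]
The first two terms are effective and $P$ is big.
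This is impossible on a projective fibre of positive dimension.
So $B'\to R$ is birational, and $D_{t_0}$ has Iitaka dimension $d$.
Then the sections of $\pi_*\cO(kD_{t_0})$ define a birational map on $B$, so $D_{t_0}-\varepsilon\pi^*H$ is $\QQ$-effective for small $\varepsilon>0$.
This forces $t_0=0$.
Thus $R$ is the ample model of $K_W+M$, and its function field is $\KK$.

\emph{No divisor of $B$ is exceptional over $R$.}
Suppose that $J$ is such a prime divisor, and choose $R^0$ to meet its centre.
Let $R'$ be a small $\QQ$-factorialisation of $R$.
Choose $\tB$ with a morphism $q\colon\tB\to R'$, and so that $J$ is smooth on $\tB$.
Define $q$-exceptional divisors $E$ and $\Phi$ by
\[
    K_{\tB}=q^*K_{R'}+E,\qquad p^*H=q^*q_*p^*H-\Phi .
\]
By Theorem~\ref{thm_birkar}(ii) we have $E_J+1\ge\delta$.

We first bound $\Phi_J$ from below.
The divisor $p^*H$ is nef and big on both $\tB$ and $J$.
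By Kawamata--Viehweg vanishing, $h^0(J,K_J+jp^*H)$ is a polynomial of degree $d-1$ in $j\ge1$, and all these sections lift to $\tB$.
So for some $1\le j\le d$ there is an effective divisor $\Psi\sim K_{\tB}+J+jp^*H$ which does not contain $J$.
The divisor $\Psi-E-J+j\Phi$ is $q$-numerically trivial and has effective pushforward.
By the negativity lemma it is effective, and its coefficient at $J$ gives
\[
    \Phi_J\ge(E_J+1)/d\ge\delta/d .
\]

Next, over $R'$ we have
\[
    \Theta-(\kappa-1)E-c\,\Phi\ \equiv\ -(P-c\,p^*H).
\]
Each prime divisor of $R$ is dominated by a divisor of $V$, so the left hand side has effective pushforward over $R^0$ by Lemma~\ref{lem_theta}(i).
By the negativity lemma it is effective over $R^0$.
Therefore
\[
    \Theta_J\ge(\kappa-1)E_J+c\,\Phi_J>-(\kappa-1)+c\delta/d\ge1 .
\]
Every valuation over $J$ is centred over $R^0$, so this contradicts Lemma~\ref{lem_theta}(ii).
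\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_higher}]
By Proposition~\ref{prop_ivt}, some member $Z$ carries a balanced divisor $A$.
Let $\mu\colon W\to Z$ be a resolution which maps to $\cY$, and put $M=\mu^*A$.
As $Z$ is canonical, $K_Z+A$ and $K_W+M$ have the same ample model $R$.
For a general representative of $A$ the pair $(Z,A)$ is klt with big boundary, so it has a good minimal model $V$.
This gives a birational contraction $Z\rat V$ and a contraction $V\to R$.
By Proposition~\ref{prop_base}, $R\rat B$ is a birational contraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For $n=3$, combine Theorem~\ref{thm_three} with Lemma~\ref{lem_image}, applied with $V=R=B=Y$.
For $n\ge4$, let $B$ be the product of $\PP^{n-4}$ with the blow-up of $\PP^2$ at nine very general points.
This surface has infinitely many $(-1)$-curves, so $B$ is not a Mori Dream Space.
Now apply Theorem~\ref{thm_higher} and Lemma~\ref{lem_image}.
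\end{proof}

\end{document}
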